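\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P_2}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\pa}{\partial}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf Uniqueness by common noise for order preserving extended mean field games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An extended mean field game whose data are monotone for stochastic dominance has a minimal and a maximal equilibrium, which differ in general. We prove that an additive finite dimensional common noise makes the equilibrium unique, for every time horizon and however small the noise is, provided that the range of its volatility contains a vector with positive entries. This condition is also necessary for uniqueness to hold throughout the class. The data may depend on the whole distribution and need only be continuous in it, and the idiosyncratic noise may be degenerate. The result covers the games of Mou and Zhang under their own hypotheses, as well as separable submodular games. The master equation satisfies a comparison principle and has a unique weak solution. Its gradient is Lipschitz continuous for the distance $W_\infty$, with a constant of optimal order in the noise intensity. An example shows that the equilibrium need not converge as the noise vanishes.
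\end{abstract}

\noindent{\bf Keywords.} Mean field games, master equation, common noise, restoration of uniqueness, stochastic dominance, comparison principle.

\medskip
\noindent{\it 2020 AMS Mathematics subject classification:} 35Q89, 49N80, 60H30, 60H50, 91A16

\section{Introduction}

Let $\sigma\in\R^{d\times d_1}$ and $\beta\in\R^{d\times d_0}$ be constant matrices, let $A:=\sigma\sigma^\top+\beta\beta^\top$, and let $B^0$ be a Brownian motion. The object of this paper is the extended mean field game system with common noise
\begin{equation}\label{system}
\begin{aligned}
d\nu_t&=\Big[\tfrac12\tr(A\pa_{xx}\nu_t)-\dv\big(\nu_t\,b(x,\pa_xv,\nu_t)\big)\Big]dt-\dv(\nu_t\beta\,dB^0_t),&\nu_{t_0}&=\mu,\\
dv&=-\Big[\tfrac12\tr(A\pa_{xx}v)+\dv(\beta z)+H(x,\pa_xv,\nu_t)\Big]dt+z\cdot dB^0_t,&v(T,x)&=G(x,\nu_T),
\end{aligned}
\end{equation}
together with its master equation. The standard games of \cite{HMC,LL} have $b=\pa_pH$. Games with a general $b$ go back to Lions-Souganidis \cite{LSo}.

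On long time intervals, uniqueness is usually derived from Lasry-Lions or displacement monotonicity, see \cite{CDLL,CD,GMMZ}. A different structure arises when the players have an incentive to follow the crowd, so that the best response preserves stochastic dominance. Dianetti-Ferrari-Fischer-Nendel \cite{DFFN} and Dianetti \cite{Dia} used it to construct minimal and maximal equilibria, with and without common noise. Mou-Zhang \cite{MZ} did so for extended games. For $\beta=0$ they showed that the associated value functions $\underline V$ and $\overline V$ are the extremal weak-viscosity solutions of the master equation, and that these can be distinct and discontinuous. With common noise they again obtained two extremal equilibria and semi-continuous gradients \cite[Theorems 7.6 and 7.7]{MZ}, and left the theory of weak solutions open. Lions-Seeger \cite{LSe} developed a parallel theory in finite dimension. More recently, Daudin-Jackson-Seeger \cite{DJS} identified the limit of the $N$-player equilibria in submodular potential games without common noise, for generic initial conditions.

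We show that a common noise removes the gap between the extremal equilibria as soon as
\begin{equation}\label{P}
\text{the range of $\beta$ contains a vector all of whose entries are positive.}
\end{equation}
In particular, under the hypotheses of \cite{MZ} one has $\underline V=\overline V$ for every $\beta=\varepsilon I$ with $\varepsilon>0$. One scalar Brownian motion is enough in any dimension. Uniqueness holds even among equilibria that are not adapted to $B^0$, and every weak subsolution of the master equation lies below every weak supersolution. If \eqref{P} fails, uniqueness fails for some smooth data in the class.

Restoration of uniqueness by common noise is known for linear quadratic games \cite{Fog,DF} and for finite state games \cite{BCCD}, where the population is described by finitely many parameters. For general interactions it has been obtained with infinite dimensional noises \cite{Del,DO}. Delarue-Mou \cite{DM} use a sufficiently strong noise, together with Lasry-Lions monotonicity, in games with a major player. Cardaliaguet-Jourdain \cite{CJ} show that an additive common noise regularizes McKean-Vlasov equations with measurable drift when the interaction is through the conditional mean, and they ask for other structural conditions with this effect. For continuous drifts, preservation of order is such a condition (Remark \ref{rem-forward}). The closest precedent in spirit comes from economics. Frankel-Pauzner \cite{FP} and Burdzy-Frankel-Pauzner \cite{BFP} found that aggregate shocks lead to a unique outcome in dynamic coordination games with two actions. The idea of playing an order against translations of the noise is theirs. Comparisons between translated solutions also appear in \cite{LSe,DJS}.

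The mechanism here is the following. The gradient $U=\pa_xV$ of the value function is increasing in $\mu$, so its Lions derivative $\pa_\mu U$ has nonnegative entries. If $e\succeq(1,\dots,1)$ lies in the range of $\beta$, the nonlinear term of the master equation therefore satisfies, componentwise,
\[
\Big|\int\pa_\mu U(t,x,\mu,y)\,b\,\mu(dy)\Big|\le\|b\|_\infty\int\pa_\mu U(t,x,\mu,y)\,e\,\mu(dy).
\]
The right side is the derivative of $U$ along a translation of $\mu$, and the common noise smooths in that direction. An infinite dimensional transport term is thus dominated by one directional derivative, which can be estimated as for the viscous Burgers equation. Since the data are not differentiable in $\mu$, we run this argument on a monotone splitting scheme. Splitting methods for master equations were used in short time in \cite{CCP}.

When the data are Lipschitz in $\mu$, we obtain a global solution with Lipschitz gradient. This is the class of Bertucci-Lasry-Lions \cite{BLL}, where existence is local in time in general. We do not prove higher differentiability in $\mu$; see \cite{GMMZ,MZZ} for the local classical theory. We also do not treat state dependent volatilities or data that are discontinuous in $\mu$, both of which are allowed in the existence theory of \cite{Dia}.

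Section \ref{sec-setting} contains the setting and the main results. The scheme and its Lipschitz estimate are the subject of Section \ref{sec-scheme}. In Section \ref{sec-verif} we evaluate the scheme along an arbitrary population, and in Section \ref{sec-limit} we pass to the limit. Section \ref{sec-ex} gives two examples showing that the results are sharp.

\section{The setting and the main results}\label{sec-setting}

On $\R^d$ we use the norm $|x|=\max_i|x_i|$ and the coordinatewise order $\preceq$. We write $\one=(1,\dots,1)$, $x^+$ for the coordinatewise positive part, $|\cdot|_2$ for the Euclidean norm and $\|\cdot\|$ for the supremum norm. The space $\cP$ of probability measures on $\R^d$ with finite second moment carries the topology of $W_2$, where $W_q$, $1\le q\le\infty$, are the Wasserstein distances. The relation $\mu\preceq\mu'$ means that $\mu,\mu'$ have a coupling with $\xi\preceq\xi'$ a.s. The translate of $\mu$ by $z$ is $\mu+z$, and the mean of $\mu$ is $m(\mu)$. ``Increasing'' means nondecreasing for these orders. An $\R^d$-valued map $\varphi$ is {\it cooperative} in $x$ if $\varphi^i$ is increasing in $x_j$ for all $j\ne i$.

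A {\it set-up} consists of two filtered probability spaces $(\Omega^k,\mathbb F^k,\mathbb P^k)$, $k=0,1$, satisfying the usual conditions, with an $\mathbb F^0$-Brownian motion $B^0$, an $\mathbb F^1$-Brownian motion $B$, and $\mathcal F^1_0$ atomless. The filtration $\mathbb F^0$ may be larger than that of $B^0$. We work on the product space. We denote by $\E_t$ the conditional expectation given $\mathcal F^0_t\otimes\mathcal F^1_t$, and by $\cL^1$ the law under $\mathbb P^1$ for fixed $\omega^0$. Put
\[
N^t_s:=\sigma(B_s-B_t)+\beta(B^0_s-B^0_t).
\]
As the noise is additive, the SDEs below are solved path by path.

\subsection{The extended mean field game}

As in \cite{MZ,BLL}, the main unknown is the gradient $u=\pa_xv$. The data are maps $a,b,f:\R^d\times\R^d\times\cP\to\R^d$ and $g:\R^d\times\cP\to\R^d$. The system \eqref{system} corresponds to
\begin{equation}\label{ham}
a=\pa_pH,\qquad f=\pa_xH,\qquad g=\pa_xG,
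\end{equation}
but we do not require this structure.

A {\it population} issued from $(t_0,\mu)$ is a process
\[
X_s=\xi+\int_{t_0}^s\alpha_r\,dr+N^{t_0}_s,
\]
where $\xi$ is $\mathcal F^1_{t_0}$-measurable with law $\mu\in\cP$ and the drift $\alpha$ is bounded and progressively measurable. Its {\it flow} is $\nu_s:=\cL^1(X_s)$. A {\it field} is a bounded $\mathbb F^0$-progressively measurable map $u:[t_0,T]\times\Omega^0\times\R^d\to\R^d$ which is Lipschitz in $x$, uniformly in $(t,\omega^0)$. Its characteristics are given by
\begin{equation}\label{char}
Z^{t,x}_s=x+\int_t^sa\big(Z^{t,x}_r,u(r,Z^{t,x}_r),\nu_r\big)dr+N^t_s .
\end{equation}

\begin{defn}\label{def-eq}
Let $u$ be a field and $X$ a population issued from $(t_0,\mu)$ with drift $b(X_s,u(s,X_s),\nu_s)$. The pair $(u,X)$ is an {\it equilibrium} at $(t_0,\mu)$ if, for all $x$ and all $t_0\le t\le t'\le T$, a.s.
\begin{equation}\label{back}
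u(T,x)=g(x,\nu_T),\qquad u(t,x)=\E_t\Big[u(t',Z^{t,x}_{t'})+\int_t^{t'}f\big(Z^{t,x}_s,u(s,Z^{t,x}_s),\nu_s\big)ds\Big].
\end{equation}
It is a {\it sub-equilibrium} (resp. {\it super-equilibrium}) if \eqref{back} holds with $\preceq$ (resp. $\succeq$) in place of both equalities.
\end{defn}

\begin{rem}\label{rem-MZ}
In \cite[Section 7.3]{MZ}, $\sigma=I$, $\beta$ is a multiple of $I$, and $\mathbb F^0$ is generated by $B^0$. There $u=\pa_xv$ is a field, and $Y_s=u(s,x+N^t_s)$ solves the BSDE
\[
dY^i_s=-\big(\pa_{x_i}H+\pa_pH\cdot\zeta^i_s\big)(x+N^t_s,Y_s,\nu_s)\,ds+\zeta^i_s\cdot dB_s+\zeta^{0,i}_s\cdot dB^0_s,
\]
see the proof of \cite[Lemma 3.1]{MZ}. The Girsanov transformation of $B$ with the bounded drift $\pa_pH$ leaves the law of $B^0$ unchanged. It turns $x+N^t$ into the solution of \eqref{char}, and the BSDE into \eqref{back}. Hence every mean field equilibrium in the sense of \cite{MZ} is an equilibrium in the sense above.
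\end{rem}

\subsection{The master equation}

If $u(t,x)=U(t,x,\nu_t)$, then $U$ formally solves the vectorial master equation
\begin{equation}\label{master}
\pa_tU+\mathcal NU+\pa_xU\,a(x,U,\mu)+\int\pa_\mu U(t,x,\mu,y)\,b\big(y,U(t,y,\mu),\mu\big)\mu(dy)+f(x,U,\mu)=0,
\end{equation}
with $U(T)=g$, where $\mathcal N$ is the generator of $s\mapsto(x+N^0_s,\cL^1(\xi+N^0_s))$. We call a function $\Psi(t,x,\mu)$ a {\it weak subsolution} (resp. {\it supersolution}, {\it solution}) of \eqref{master} if, for each $(t_0,\mu)$, there is a population $X$ issued from $(t_0,\mu)$ such that $(\Psi(\cdot,\cdot,\nu_\cdot),X)$ is a sub-equilibrium (resp. super-equilibrium, equilibrium). This is \cite[Definition 6.4]{MZ} with the viscosity inequalities replaced by martingale inequalities, which make sense for random $\nu$. No continuity or monotonicity in $\mu$ is required of $\Psi$.

\subsection{The assumptions}

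\begin{assum}\label{A-reg}
There is $L_0$ such that $|f(x,p,\mu)|\le L_0(1+|p|)$. For each $R>0$, on the set $\{|p|\le R\}$ the maps $a,b,f,g$ are bounded, Lipschitz in $(x,p)$ uniformly in $\mu$, and continuous in $\mu$ uniformly in $(x,p)$.
\end{assum}

\begin{assum}\label{A-mon}
One of the following holds.

(I) $g$ is increasing in $(x,\mu)$. The maps $a$ and $b$ are increasing in $(p,\mu)$ and cooperative in $x$. The map $f$ is increasing in $(x,\mu)$ and cooperative in $p$.

(II) $a^i=a^i(x_i,p_i)$, $b^i=b^i(x,p_i,\mu)$ and $f^i=f^i(x,p_i,\mu)$, with $a^i$ and $b^i$ increasing in $p_i$. The maps $b,f,g$ are increasing in $\mu$ and cooperative in $x$.
\end{assum}

Under \eqref{ham}, Assumptions 2.6 and 2.7 of \cite{MZ} imply Assumption \ref{A-reg}, and Assumption 2.8 there is case (I). Case (II) covers $H=\sum_iH_i(x_i,p_i)+F(x,\mu)$ with $H_i$ convex in $p_i$, when $\pa_xF$ and $\pa_xG$ are increasing in $\mu$ and cooperative in $x$. After the change $v\to-v$ from rewards to costs, this is the separable submodular structure studied in \cite{DFFN,Dia,DJS}. It requires no convexity or concavity in $x$.

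\subsection{The main results}

Condition \eqref{P} says that there is $\theta\in\R^{d_0}$ with $e:=\beta\theta\succeq\one$. We fix such a $\theta$ and put $\kappa:=\max\{1,|\theta|_2\}$ and $C_1:=(1+\|g\|)e^{L_0T}$.

\begin{thm}\label{main}
Let Assumptions \ref{A-reg} and \ref{A-mon} and condition \eqref{P} hold, and let $\sigma$ and $T$ be arbitrary. There is a continuous function $U:[0,T]\times\R^d\times\cP\to\R^d$, bounded by $C_1$, increasing in $\mu$ and uniformly Lipschitz in $x$, with the following properties on every set-up.

(i) For each $t_0$ and each initial state $\xi$ there is exactly one equilibrium $(u,X)$. Its flow is adapted to the filtration of $B^0$, and $u(t,\cdot)=U(t,\cdot,\nu_t)$ a.s. for every $t$.

(ii) Every sub-equilibrium satisfies $u(t,\cdot)\preceq U(t,\cdot,\nu_t)$ a.s. for every $t$, and every super-equilibrium satisfies the reverse inequality. Hence $\Psi_1\preceq U\preceq\Psi_2$ for every weak subsolution $\Psi_1$ and weak supersolution $\Psi_2$, and $U$ is the unique weak solution of \eqref{master}.

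(iii) For $t<T$,
\begin{equation}\label{lip}
|U(t,x,\mu)-U(t,x',\mu')|\le C_0\Big(\kappa^2+\frac{\kappa}{\sqrt{T-t}}\Big)\big(|x-x'|\vee W_\infty(\mu,\mu')\big),
\end{equation}
where $C_0$ depends only on $T$, $|e|$ and the bounds and Lipschitz constants in Assumption \ref{A-reg}.

(iv) Suppose that, on $\{|p|\le C_1\}$, the data have an increasing modulus of continuity $\rho$ in $\mu$ for $W_q$, with $q\in[1,2]$. Then $|U(t,x,\mu)-U(t,x,\mu')|\le C\rho(CW_q(\mu,\mu'))$ for some constant $C$. In particular, $U$ is Lipschitz for $W_q$ if the data are.

(v) If $a=b$, the conditional McKean-Vlasov FBSDE
\begin{equation}\label{fbsde}
X_t=\xi+\int_{t_0}^tb(X_s,Y_s,\nu_s)ds+N^{t_0}_t,\qquad Y_t=\E_t\Big[g(X_T,\nu_T)+\int_t^Tf(X_s,Y_s,\nu_s)ds\Big],
\end{equation}
with $\nu_t=\cL^1(X_t)$, has exactly one solution with $Y$ bounded, and $Y_t=U(t,X_t,\nu_t)$.
\end{thm}

Under \eqref{ham}, $U$ is the gradient of the value function (Proposition \ref{prop-grad}). Theorem \ref{main} (i) and Remark \ref{rem-MZ} give the following at once.

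\begin{cor}
Under \cite[Assumptions 2.6--2.8]{MZ}, and for every positive intensity of the common noise, the minimal and maximal equilibria of \cite[Theorem 7.6]{MZ} coincide. Consequently $\underline V=\overline V$ and $\pa_x\underline V=U$.
\end{cor}

\begin{rem}\label{rem-forward}
Take $a=f=g=0$. Theorem \ref{main} (i) then gives strong existence and pathwise uniqueness for $dX=b(X,\cL^1(X))dt+\sigma dB+\beta dB^0$, when $b$ is bounded, Lipschitz and cooperative in $x$, increasing in $\mu$, and merely continuous in $\mu$ (uniformly in $x$).
\end{rem}

For $\beta=\varepsilon I$ with $\varepsilon$ small, the constant in \eqref{lip} is of order $\varepsilon^{-2}$. Neither this order nor condition \eqref{P} can be improved.

\begin{thm}\label{sharp}
(i) If \eqref{P} fails, then for all $\sigma$ and $T$ there is a standard game with smooth data, satisfying Assumption \ref{A-reg} and both cases of Assumption \ref{A-mon}, which has at least three equilibria at $(0,\delta_{\{0\}})$.

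(ii) There is a standard game with $d=d_0=1$ and $T=1$, satisfying the same assumptions and Lipschitz for $W_1$, with the following properties as $\beta\downarrow0$. The Lipschitz constant of $U(0,x,\cdot)$ for $W_\infty$ is at least $c\beta^{-2}$ for some $c>0$, and $U(0,x,\delta_{\{0\}})$ has no limit.
\end{thm}

\subsection{Some preliminary comparison results}

From here to the end of Section \ref{sec-limit}, the hypotheses of Theorem \ref{main} are in force. Fix $R\ge C_1$, and replace $p$ in $a,b,f$ by its coordinatewise truncation at level $R$. This preserves both assumptions and changes nothing for fields bounded by $R$. We shall see that $U$ is bounded by $C_1$ and does not depend on $R$.

There is now $M\ge1$ such that $a,b,f,g$ are bounded by $M$ and are $M$-Lipschitz for $|x-x'|\vee|p-p'|$. The function
\[
\varrho(\mu,\mu'):=\max_{\varphi\in\{a,b,f,g\}}\ \sup_{x,p}|\varphi(x,p,\mu)-\varphi(x,p,\mu')|
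\]
is bounded and continuous, and it vanishes on the diagonal. Put
\[
K(t):=0\ \text{ in case (I)},\qquad K(t):=Me^{6M(T-t)}\ \text{ in case (II)},\qquad K:=K(0),\qquad\lambda(t):=(T-t)^{-1/2}.
\]
For $c\ge0$, let $\cC_c$ be the set of bounded continuous $\Phi:\R^d\times\cP\to\R^d$ such that $\Phi(x,\mu)+cx$ is increasing in $(x,\mu)$. Similar one-sided bounds are propagated in finite dimension in \cite{LSe,DJS}. We have $g\in\cC_{K(T)}$, and in both cases
\begin{equation}\label{coop}
\Phi\in\cC_K\quad\Longrightarrow\quad b(x,\Phi(x,\mu),\mu)\ \text{ is cooperative in $x$ and increasing in $\mu$.}
\end{equation}

The first lemma is the classical comparison for cooperative ODEs, with an error term.

\begin{lem}\label{lem-ode}
Let $\phi(s,\cdot)$ be cooperative and $L(s)$-Lipschitz, with $L$ integrable, and let $\delta\ge0$ be integrable. Let $x,x'$ be continuous paths such that $y=x'-x$ is absolutely continuous, $y_{t_0}\preceq0$, and $\dot y_s\preceq\phi(s,x'_s)-\phi(s,x_s)+\delta_s\one$ a.e. Then
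\[
y_s\preceq\exp\Big(\int_{t_0}^sL(r)dr\Big)\int_{t_0}^s\delta_r\,dr\ \one .
\]
The same holds with $\succeq$ and $-\delta$ in place of $\preceq$ and $\delta$.
\end{lem}

\begin{proof}
When $y^i_s>0$, we have $x'_s\preceq x_s+y_s^+$ with equality in coordinate $i$. Hence $\phi^i(s,x'_s)\le\phi^i(s,x_s)+L(s)|y^+_s|$. It follows that $|y_s^+|\le\int_{t_0}^s(L(r)|y^+_r|+\delta_r)dr$, and Gronwall's lemma applies. For the last claim, exchange $x$ and $x'$.
\end{proof}

The second lemma follows the iteration of \cite[Lemma 5.5]{MZ}.

\begin{lem}\label{lem-closed}
Let $\Psi(t,x,\mu)$ be Borel. Suppose that, for $t<T$, $\Psi(t)$ belongs to $\cC_K$ and is $C\lambda(t)$-Lipschitz in $x$. Then the equation
\begin{equation}\label{closed}
X_s=\xi+\int_{t_0}^sb\big(X_r,\Psi(r,X_r,\nu_r),\nu_r\big)dr+N^{t_0}_s,\qquad\nu_r=\cL^1(X_r),
\end{equation}
has a solution $\underline X$ whose flow is adapted to the filtration of $B^0$, and every solution satisfies $X\succeq\underline X$.
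\end{lem}

\begin{proof}
Let $X^0_s=\xi-M(s-t_0)\one+N^{t_0}_s$, and let $X^{j+1}$ solve \eqref{closed} with $\nu$ replaced by the flow of $X^j$. We have $X^0\preceq X^1$, and $X^0\preceq X$ for any solution $X$. By \eqref{coop}, Lemma \ref{lem-ode} and induction, $X^j\preceq X^{j+1}$ and $X^j\preceq X$ for all $j$. Since $|X^j-X^0|\le2MT$, the sequence converges pointwise, and the flows converge in $W_2$. By dominated convergence the limit solves \eqref{closed}. All these flows are adapted to the filtration of $B^0$.
\end{proof}

\section{A monotone scheme}\label{sec-scheme}

For $\Phi:\R^d\times\cP\to\R^d$, let $\Lip\Phi$ be its Lipschitz constant for $|x-x'|\vee W_\infty(\mu,\mu')$, and let
\[
[\Phi]:=\sup_{x,\mu,\,r\ne0}\frac{|\Phi(x+re,\mu+re)-\Phi(x,\mu)|}{|r|}.
\]
If $|x-x'|\vee W_\infty(\mu,\mu')<r$, then $x'\preceq x+re$ and $\mu'\preceq\mu+re$, and likewise with the two points exchanged. Therefore
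\begin{equation}\label{dominate}
\Lip\Phi\le[\Phi]+2c|e|\qquad\text{for all }\Phi\in\cC_c .
\end{equation}

Let $\mu^{[t]}$ be the convolution of $\mu$ with the law of $\sigma B_t$, and set
\[
Q_t\Phi(x,\mu):=\E\,\Phi(x+\beta B^0_t,\mu+\beta B^0_t),\qquad\Pi_t\Phi(x,\mu):=\E\,\Phi(x+\sigma B_t,\mu^{[t]}).
\]
These are commuting semigroups of contractions for $\|\cdot\|$, and they preserve each $\cC_c$. Translating $(x,\mu)$ by $re$ in $Q_t\Phi$ amounts to translating $B^0_t$ by $r\theta$. The densities of $B^0_t$ and $B^0_t+r\theta$ are at $L^1$ distance at most $|r||\theta|_2/\sqrt t$. Thus, for every bounded Borel $\Phi$,
\begin{equation}\label{smooth}
[Q_t\Phi]\le\kappa\|\Phi\|/\sqrt t .
\end{equation}

We next define one step of length $h$ without common noise. Let $\Phi\in\cC_K$ with $hM(1+\Lip\Phi)\le\frac12$. Given $\mu$, put $w:=\Phi(\cdot,\mu^{[h]})$, take $\xi$ of law $\mu$ independent of $B$, and solve
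\begin{equation}\label{frozen}
\hat X_s=\xi+\int_0^sb\big(\hat X_r,w(\hat X_r),\mu\big)dr+\sigma B_s .
\end{equation}
Let $\hat\mu$ be the law of $\hat X_h$. We define $S\Phi(x,\mu)$ as the solution $p$ of
\begin{equation}\label{implicit}
p=\E\,\Phi\big(x+ha(x,p,\mu)+\sigma B_h,\hat\mu\big)+hf(x,p,\mu).
\end{equation}
It exists and is unique, because the right side is $\frac12$-Lipschitz in $p$.

\begin{lem}\label{lem-step}
Let $h\le t\le T$, $6Mh\le1$ and $hM(1+K)\le1$. If $\Phi\in\cC_{K(t)}$ and $hM(1+\Lip\Phi)\le\frac12$, then $S\Phi\in\cC_{K(t-h)}$ and
\begin{equation}\label{step}
\|S\Phi\|\le\|\Phi\|+Mh,\qquad\|S\Phi-\Pi_h\Phi\|\le Mh(1+\Lip\Phi).
\end{equation}
\end{lem}

\begin{proof}
The bounds follow from \eqref{implicit} and $W_\infty(\hat\mu,\mu^{[h]})\le Mh$. The drift in \eqref{frozen} is bounded, uniformly Lipschitz in $x$, and continuous in $\mu$ for each $x$. So $\hat\mu$ depends continuously on $\mu$, and $S\Phi$ is continuous. By \eqref{coop} and Lemma \ref{lem-ode}, $\hat\mu$ is increasing in $\mu$.

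Let $c=K(t)$, $c'=K(t-h)$ and $\tilde\Phi=\Phi+cx$. In terms of $\tilde p=p+c'x$, equation \eqref{implicit} reads
\[
\tilde p=\mathcal T(\tilde p;x,\mu):=\E\,\tilde\Phi(y+\sigma B_h,\hat\mu)+\psi,
\]
where
\[
y:=x+ha(x,\tilde p-c'x,\mu),\qquad\psi:=(c'-c)x+h(f-ca)(x,\tilde p-c'x,\mu).
\]
We claim that $y$ is increasing in $(x,\tilde p,\mu)$, and that $\psi$ is increasing in $(x,\mu)$ and cooperative in $\tilde p$. In case (I) we have $c=c'=0$, and the claim follows from $hM\le1$. In case (II) only the dependence of $y^i$ and $\psi^i$ on $x_i$ needs checking. The slope of $y^i$ is at least $1-hM(1+c')\ge0$. Since $a^i$ is increasing in $p_i$ and $1\le c\le c'$, the slope of $\psi^i$ is at least
\[
c'-c-hM(1+c')-hMc\ \ge\ c'\big(1-e^{-6Mh}-3Mh\big)\ \ge\ 0 .
\]

Thus $\mathcal T$ is increasing in $(x,\mu)$, and it is cooperative and $\frac12$-Lipschitz in $\tilde p$. The map $\tilde p\mapsto\frac12(\tilde p+\mathcal T(\tilde p;x,\mu))$ is then a contraction which is increasing in $(\tilde p,x,\mu)$. Its iterates starting from $0$ are increasing in $(x,\mu)$, and hence so is its fixed point $S\Phi+c'x$.
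\end{proof}

Let $h=T/n$ and $t_k=kh$. The scheme is
\begin{equation}\label{scheme}
\Theta_n:=g,\qquad U_k:=Q_h\Theta_k\quad(0\le k\le n),\qquad\Theta_k:=SU_{k+1}\quad(0\le k<n).
\end{equation}
By \eqref{dominate}, \eqref{smooth}, Lemma \ref{lem-step} and backward induction, it is well defined for all small $h$, with
\[
U_k\in\cC_{K(t_k)},\qquad\|\Theta_k\|\le M(1+T),\qquad\Lip U_k\le\kappa M(1+T)h^{-1/2}+2K|e| .
\]
The key estimate removes the factor $h^{-1/2}$.

\begin{prop}\label{prop-lip}
There is $C_0$, depending only on $M$, $T$ and $|e|$, such that for all small $h$ and all $k$,
\[
\Lip U_k\le C_0\Big(\kappa^2+\frac{\kappa}{\sqrt{T-t_k+h}}\Big).
\]
\end{prop}

\begin{proof}
Put $\mathcal R_j:=SU_{j+1}-\Pi_hU_{j+1}$ and $c_0:=1+2K|e|$. By \eqref{step} and \eqref{dominate},
\[
\|\mathcal R_j\|\le Mh\big(c_0+[U_{j+1}]\big).
\]
Iterating $U_j=Q_h\Pi_hU_{j+1}+Q_h\mathcal R_j$ gives, for $k\le m\le n$ and $l=m-k$,
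\[
U_k=Q_{(l+1)h}\Pi_{lh}\Theta_m+\sum_{i=1}^{l}Q_{ih}\Pi_{(i-1)h}\mathcal R_{k+i-1}.
\]
By \eqref{smooth},
\begin{equation}\label{duhamel}
[U_k]\le\frac{\kappa M(1+T)}{\sqrt{(l+1)h}}+\kappa M\sum_{i=1}^l\frac{h\,(c_0+[U_{k+i}])}{\sqrt{ih}} .
\end{equation}

Let $\tau:=(2\pi\kappa M)^{-2}\le1$ and $h\le\tau/2$. For fixed $m$ consider the finite number
\[
\Lambda:=\max\Big\{[U_k]\sqrt{(m-k+1)h}\ :\ 0\le k\le m,\ (m-k+1)h\le\tau\Big\}.
\]
For such $k$ we have $[U_{k+i}]\le\Lambda/\sqrt{(l+1-i)h}$ in \eqref{duhamel}. Moreover $\sum_{i=1}^li^{-1/2}\le2\sqrt l$, and by convexity of the integrand
\[
\sum_{i=1}^l\frac1{\sqrt{i(l+1-i)}}\le\int_0^{l+1}\frac{ds}{\sqrt{s(l+1-s)}}=\pi .
\]
Multiplying \eqref{duhamel} by $\sqrt{(l+1)h}\le\sqrt\tau$, we obtain
\[
\Lambda\le\kappa M(1+T)+2\kappa Mc_0\tau+\pi\kappa M\sqrt\tau\,\Lambda .
\]
The last term equals $\Lambda/2$, so $\Lambda\le2\kappa M(1+T+2c_0)$.

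Given $k$, choose the largest $m\le n$ with $(m-k+1)h\le\tau$. Then $(m-k+1)h\ge\min\{\tau/2,\,T-t_k+h\}$, and the claim follows from \eqref{dominate}.
\end{proof}

We interpolate in time by setting
\[
U^h(t,x,\mu):=U_k\big(x,\mu^{[t_k-t]}\big),\qquad t\in(t_{k-1},t_k]\cap[0,T].
\]
Then $U^h(t)\in\cC_K$, and $U^h$ satisfies \eqref{lip}.

\section{A verification inequality}\label{sec-verif}

From now on, $C$ denotes constants that may depend on $M,T,\sigma,\beta,\theta$ and the dimensions, but not on $h$. Thus $1+\Lip U_{k+1}\le C\lambda(t_k)$ and $\Lip U^h(t)\le C\lambda(t)$. Put
\[
\epsilon_h(t):=\min\{1,\sqrt h\,\lambda(t)\}\ \ (t<T),\qquad\epsilon_h(T):=0,\qquad J_t(\delta):=\E_t\int_t^T\lambda(s)\delta_s\,ds .
\]
Note that $\int_0^T\lambda\epsilon_h\,ds\to0$ as $h\to0$.

Let $X$ be a population issued from $(t_0,\mu)$, with drift $|\alpha|\le M$ and flow $\nu$. Let $t\ge t_0$, and let $Z$ be an adapted process of the form
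\[
Z_s=Z_t+\int_t^s\gamma_r\,dr+N^t_s,\qquad|\gamma|\le M .
\]
Write
\[
Y^h_s:=U^h(s,Z_s,\nu_s),\qquad(a^h_s,f^h_s):=(a,f)(Z_s,Y^h_s,\nu_s),\qquad b^h_s:=b\big(X_s,U^h(s,X_s,\nu_s),\nu_s\big).
\]
The following proposition replaces It\^o's formula, which is not available for $U^h$.

\begin{prop}\label{prop-verif}
There is a process $\eta^h\ge0$ on $\Omega^0$, determined by $\nu$ and $B^0$, with the following properties.

(i) $\E\int_{t_0}^T\lambda\eta^h\,ds\to0$ as $h\to0$, uniformly in $t_0$, in $\alpha$, and in $\mu$ ranging over a compact subset of $\cP$.

(ii) Let $\delta\ge0$ be bounded and $\mathbb F^0$-progressively measurable. If $\alpha\preceq b^h+\delta\one$ and $\gamma\preceq a^h+\delta\one$ a.e. on $[t,T]\times\Omega^0\times\Omega^1$, then for $t'\in[t,T]$
\begin{equation}\label{verif}
\E_t\Big[Y^h_{t'}+\int_t^{t'}\big(f^h_s+K(\gamma_s-a^h_s)\big)ds\Big]\preceq Y^h_t+C\big(J_t(\delta+\eta^h)+\epsilon_h(t)+\epsilon_h(t')\big)\one .
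\end{equation}
The same holds with $\succeq$ and $-\one$ in place of $\preceq$ and $\one$.
\end{prop}

\begin{proof}
For $t_k\ge t_0$ and $s\in(t_k,t_{k+1}]$ put
\[
\zeta:=\beta(B^0_{t_{k+1}}-B^0_{t_k}),\qquad\bar\mu:=\nu_{t_k}+\zeta,\qquad\omega_k:=\sqrt h+\max_{t_k\le r\le t_{k+1}}|\beta(B^0_{t_{k+1}}-B^0_r)|,
\]
\[
\eta^h_s:=\lambda(t_k)\,\omega_k+\varrho(\nu_s,\bar\mu).
\]
Set $\eta^h:=0$ up to the first grid point in $[t_0,T]$.

(i) We have $\E[\lambda(t_k)\omega_k]\le C\epsilon_h(s)$ for $s<T$, and $W_2(\nu_s,\bar\mu)\le C\omega_k$. The measure $\nu_s-\beta(B^0_s-B^0_{t_0})$ is the law of $\xi+\sigma(B_s-B_{t_0})$ plus a variable bounded by $MT$. These laws have uniformly integrable second moments, so they lie in one compact subset of $\cP$. Hence, outside an event of arbitrarily small probability, $\nu_s$ and $\bar\mu$ lie in a fixed compact set. Since $\varrho$ is bounded, and uniformly continuous on compact sets, $\E\varrho(\nu_s,\bar\mu)\to0$ uniformly. This proves (i).

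(ii) Fix $k$ with $t\le t_k<T$. In Steps 1--3 we have $s\in(t_k,t_{k+1}]$, and all time integrals are over this interval.

{\it Step 1: the population.} Let $w:=U_{k+1}(\cdot,\bar\mu^{[h]})$. The measures $\nu_s^{[t_{k+1}-s]}$ and $\bar\mu^{[h]}$ are the $\mathbb P^1$-laws of
\[
X_s+\sigma(B_{t_{k+1}}-B_s)\quad\text{and}\quad X_{t_k}+\zeta+\sigma(B_{t_{k+1}}-B_{t_k}).
\]
These variables differ by at most $C\omega_k$. Therefore
\begin{equation}\label{close}
\sup_x|U^h(s,x,\nu_s)-w(x)|\le C\lambda(t_k)\,\omega_k .
\end{equation}
Let $\hat X$ solve $d\hat X_s=b(\hat X_s,w(\hat X_s),\bar\mu)ds+\sigma dB_s$ with $\hat X_{t_k}=X_{t_k}+\zeta$. Then $\hat\mu:=\cL^1(\hat X_{t_{k+1}})$ is the measure which \eqref{frozen} associates with $\bar\mu$ and $\Phi=U_{k+1}$.

The process $X'_s:=X_s+\beta(B^0_{t_{k+1}}-B^0_s)$ has the same initial value as $\hat X$. It satisfies $dX'_s=\alpha_sds+\sigma dB_s$, $X'_{t_{k+1}}=X_{t_{k+1}}$ and $|X'_s-X_s|\le\omega_k$. By \eqref{close},
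\[
\alpha_s\preceq b\big(X'_s,w(X'_s),\bar\mu\big)+(\delta_s+C\eta^h_s)\one .
\]
The map $b(\cdot,w(\cdot),\bar\mu)$ is cooperative by \eqref{coop}, and its Lipschitz constant is at most $1/(2h)$. Lemma \ref{lem-ode} gives $X_{t_{k+1}}\preceq\hat X_{t_{k+1}}+D\one$ with $D:=C\int(\delta_s+\eta^h_s)ds$. As $D$ depends on $\omega^0$ only,
\begin{equation}\label{pop}
\nu_{t_{k+1}}\preceq\hat\mu+D\one .
\end{equation}

{\it Step 2: the individual player.} Put
\[
z:=Z_{t_k}+\zeta,\qquad p:=\Theta_k(z,\bar\mu),\qquad\hat Z:=z+ha(z,p,\bar\mu)+\sigma(B_{t_{k+1}}-B_{t_k}).
\]
By \eqref{scheme}, \eqref{implicit} and the independence of the Brownian increments,
\begin{equation}\label{exact}
Y^h_{t_k}=\E_{t_k}[p]=\E_{t_k}\big[U_{k+1}(\hat Z,\hat\mu)+hf(z,p,\bar\mu)\big].
\end{equation}
By \eqref{step} and the Lipschitz continuity of $U_{k+1}$, we have $|p-w(z)|\le C\lambda(t_k)\sqrt h$. Also $|Z_s-z|\le C\omega_k+|\sigma(B_s-B_{t_k})|$. Together with \eqref{close}, this gives
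\begin{equation}\label{coef}
|a^h_s-a(z,p,\bar\mu)|+|f^h_s-f(z,p,\bar\mu)|\le\eta'_s:=C\eta^h_s+C\lambda(t_k)|\sigma(B_s-B_{t_k})| .
\end{equation}
Since $\omega_k\ge\sqrt h$, we have $\E_{t_k}\eta'_s\le C\,\E_{t_k}\eta^h_s$. Moreover
\begin{equation}\label{tag}
Z_{t_{k+1}}-\hat Z=\int\big(\gamma_s-a(z,p,\bar\mu)\big)ds\preceq D'\one,\qquad D':=\int(\delta_s+\eta'_s)ds .
\end{equation}

{\it Step 3: one step.} The function $U_{k+1}+Kx$ is increasing and $C\lambda(t_k)$-Lipschitz. By \eqref{pop} and \eqref{tag},
\[
Y^h_{t_{k+1}}+K(Z_{t_{k+1}}-\hat Z)\preceq U_{k+1}(\hat Z,\hat\mu)+C\lambda(t_k)(D+D')\one .
\]
Add $hf(z,p,\bar\mu)$ to both sides and apply $\E_{t_k}$. Using \eqref{exact}, \eqref{coef} and $\lambda(t_k)\le\lambda(s)$, we find
\begin{equation}\label{onestep}
\E_{t_k}\Big[Y^h_{t_{k+1}}+\int\big(f^h_s+K(\gamma_s-a^h_s)\big)ds\Big]\preceq Y^h_{t_k}+C\,\E_{t_k}\Big[\int\lambda(s)(\delta_s+\eta^h_s)ds\Big]\one .
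\end{equation}

{\it Step 4: summation.} We may assume $t<T$. For $r\in\{t,t'\}$, let $\bar r=t_j$ be the first grid point in $[r,T]$. If $r=T$, then $\bar r=r$. Otherwise we use
\[
W_\infty\big(\nu_{\bar r},\nu_r^{[\bar r-r]}\big)\le Mh+|\beta(B^0_{\bar r}-B^0_r)|,\qquad|Z_{\bar r}-Z_r|\le Mh+|N^r_{\bar r}|,
\]
to get $\E_r|Y^h_{\bar r}-Y^h_r|\le C\sqrt h\,\Lip U_j\le C\epsilon_h(r)$. The integrand on the left of \eqref{verif} is bounded, so its integral over $[r,\bar r]$ is at most $Ch\le C\epsilon_h(t)$ in norm. Summing \eqref{onestep} from $\bar t$ to $\bar t'$ now gives \eqref{verif}. The reversed inequality is proved in the same way.
\end{proof}

If $|\alpha-b^h|\le\delta$ and $|\gamma-a^h|\le\delta$, both versions apply, and the term $K(\gamma-a^h)$ can be absorbed into the error. Thus
\begin{equation}\label{verif2}
\Big|\E_t\Big[Y^h_{t'}+\int_t^{t'}f^h_s\,ds\Big]-Y^h_t\Big|\le C\big(J_t(\delta+\eta^h)+\epsilon_h(t)+\epsilon_h(t')\big).
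\end{equation}

\section{The unique solution of the master equation}\label{sec-limit}

In this section we prove Theorem \ref{main}. Since $\lambda$ is integrable, Gronwall's lemma takes the following form for bounded measurable $y,r\ge0$:
\begin{equation}\label{gron}
y(t)\le r(t)+C\int_t^T\lambda y\,ds\ \text{ for all }t\quad\Longrightarrow\quad y(t)\le r(t)+C'\int_t^T\lambda r\,ds .
\end{equation}
All suprema over $x$ below can be taken over a countable dense set.

\subsection{Construction of the solution}

\begin{prop}\label{prop-conv}
As $h\to0$, $U^h$ converges to a function $U$, uniformly on $([0,T']\cup\{T\})\times\R^d\times\mathcal K$ for every $T'<T$ and every compact $\mathcal K\subset\cP$. Moreover, $U(T)=g$.
\end{prop}

\begin{proof}
At time $T$ we have
\[
|Q_hg-g|(x,\mu)\le C\sqrt h+\E\varrho(\mu+\beta B^0_h,\mu),
\]
which tends to $0$ uniformly on $\R^d\times\mathcal K$.

Now take two step sizes $h,h'$ and $(t_0,\mu)\in[0,T']\times\mathcal K$. Let $X$ solve \eqref{closed} with $\Psi=U^{h'}$, and put
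\[
\Delta_s:=\sup_x|U^h-U^{h'}|(s,x,\nu_s).
\]
For given $(t,x)$, let $Z$ start from $x$ at time $t$ and have drift $\gamma=a^{h'}$. Apply \eqref{verif2} with $t'=T$ twice: to $U^{h'}$ with $\delta=0$, and to $U^h$ with $\delta=M\Delta$. Since $|f^h-f^{h'}|\le M\Delta$, we get
\[
\Delta_t\le\E_t\Delta_T+C\big(J_t(\Delta+\eta^h+\eta^{h'})+\epsilon_h(t)+\epsilon_{h'}(t)\big).
\]
The compactness argument in Proposition \ref{prop-verif} (i) and the first part of this proof show that $\E\Delta_T\to0$ uniformly. Take expectations and apply \eqref{gron}. It follows that the deterministic number $\Delta_{t_0}$ tends to $0$ as $h,h'\to0$, uniformly in $(t_0,\mu)$.
\end{proof}

The limit is Borel, satisfies \eqref{lip}, and has $U(t)\in\cC_K$ for all $t$. The function $U^h$ is continuous between grid times. Its jump at $t_k$ is $U_k(x,\mu)-U_{k+1}(x,\mu^{[h]})$, which is at most $C\lambda(t_k)\sqrt h$ in norm by \eqref{step} and Proposition \ref{prop-lip}. Hence $U$ is continuous on $\{t<T\}$.

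For $X,Z$ as in Section \ref{sec-verif}, define $Y_s,a_s,f_s,b_s$ as there, with $U$ in place of $U^h$. Apply \eqref{verif} and \eqref{verif2} with $\delta_s+M\sup_x|U^h-U|(s,x,\nu_s)$ in place of $\delta_s$, and let $h\to0$. By dominated convergence,
\begin{align}
\alpha\preceq b_\cdot+\delta\one,\ \ \gamma\preceq a_\cdot+\delta\one\quad&\Longrightarrow\quad\E_t\Big[Y_{t'}+\int_t^{t'}\big(f_s+K(\gamma_s-a_s)\big)ds\Big]\preceq Y_t+CJ_t(\delta)\one,\label{V1}\\
|\alpha-b_\cdot|\le\delta,\ \ |\gamma-a_\cdot|\le\delta\quad&\Longrightarrow\quad\Big|\E_t\Big[Y_{t'}+\int_t^{t'}f_s\,ds\Big]-Y_t\Big|\le CJ_t(\delta).\label{V2}
\end{align}
The reversed form of \eqref{V1} holds as well.

Let $X$ be any solution of \eqref{closed} with $\Psi=U$; one exists by Lemma \ref{lem-closed}. Put $u(s,x):=U(s,x,\nu_s)$. The characteristics \eqref{char} are well defined, because $u(s,\cdot)$ is $C\lambda(s)$-Lipschitz. Then \eqref{V2} with $\delta=0$ is exactly \eqref{back}. In particular, with $Z=Z^{t_0,x}$,
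\begin{equation}\label{rep}
U(t_0,x,\mu)=\E\Big[g(Z_T,\nu_T)+\int_{t_0}^Tf\big(Z_s,U(s,Z_s,\nu_s),\nu_s\big)ds\Big].
\end{equation}
This formula has three consequences.
\begin{itemize}
\item Since $|Z^{t_0,x}_s-Z^{t_0,x'}_s|\le C|x-x'|$ and $\lambda$ is integrable, $U$ is uniformly Lipschitz in $x$. So $u$ is a field.
\item We have $|U(t_0,x,\mu)-g(x,\mu)|\le C\sqrt{T-t_0}+\E\varrho(\nu_T,\mu)$. The right side tends to $0$ as $t_0\to T$, uniformly for $\mu$ in compact sets, so $U$ is continuous up to time $T$.
\item We have $\|U(t)\|\le\|g\|+L_0\int_t^T(1+\|U(s)\|)ds$, whence $\|U\|\le C_1$. So the truncation is inactive.
\end{itemize}
Thus every solution of \eqref{closed} with $\Psi=U$ gives an equilibrium for the original data. This proves the existence statement in Theorem \ref{main} (i), and part (iii).

\subsection{The comparison principle}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
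Let $(u,X)$ be a sub-equilibrium, and choose $R\ge C_1\vee\|u\|$. Put
\[
\Delta_s:=\sup_x\big|\big(u(s,x)-U(s,x,\nu_s)\big)^+\big| .
\]
Fix $(t,x)$, and let $Z=Z^{t,x}$, $P_s:=u(s,Z_s)$ and $D_s:=P_s-Y_s$. Since $a$ and $b$ are increasing in $p$, the hypothesis of \eqref{V1} holds with $\delta=M\Delta$. Put $\tilde f:=f-Ka$. Combining \eqref{V1} with the inequality that defines a sub-equilibrium, we obtain for $r\in[t,T]$
\[
D_t\preceq\E_t\Big[D_r+\int_t^r\big(\tilde f(Z_s,P_s,\nu_s)-\tilde f(Z_s,Y_s,\nu_s)\big)ds\Big]+CJ_t(\Delta)\one .
\]
In both cases (I) and (II), $\tilde f$ is cooperative and $c$-Lipschitz in $p$, with $c:=M(1+K)$. So $\tilde f+cp$ is increasing and $2c$-Lipschitz in $p$. As $P_s\preceq Y_s+\Delta_s\one$, the integrand above is $\preceq-cD_s+2c\Delta_s\one$. Hence
\[
D_t\preceq\E_t\Big[D_r-c\int_t^rD_s\,ds\Big]+CJ_t(\Delta)\one,\qquad r\in[t,T].
\]
Integrate in $r$ against the probability measure with density $ce^{-c(r-t)}$ on $[t,T)$ and an atom of mass $e^{-c(T-t)}$ at $T$. By Fubini's theorem the two time integrals of $D$ cancel, and the bracket becomes $e^{-c(T-t)}D_T\preceq0$. Therefore $\Delta_t\le CJ_t(\Delta)$ a.s., and \eqref{gron} gives $\E\Delta_t=0$ for all $t$. Super-equilibria are treated symmetrically.

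Applying this, with a larger $R$, to the equilibria constructed with $R=C_1$ shows that $U$ does not depend on $R$. The statements on weak semi-solutions follow by taking $t=t_0$.
\end{proof}

\subsection{Uniqueness of the equilibrium}

\begin{proof}[Proof of uniqueness in Theorem \ref{main} (i)]
Let $(u,X)$ be an equilibrium. By (ii), $u(t,\cdot)=U(t,\cdot,\nu_t)$ a.s. for each $t$. So $X$ solves \eqref{closed} with $\Psi=U$, and $X\succeq\underline X$ by Lemma \ref{lem-closed}. The drift in \eqref{closed} need not be Lipschitz in the measure, so the reverse inequality requires an argument. We apply (ii) in dimension $d+1$.

Append a zero row to $\sigma$, and append to $\beta$ a copy of its first row. Condition \eqref{P} still holds. Let the first $d$ components of the new data be the old data, evaluated at the first $d$ coordinates of $x$ and $p$ and at the corresponding marginal of the measure. Let
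\[
a^{d+1}=b^{d+1}=g^{d+1}=0,\qquad f^{d+1}=\phi(\mu):=\int\sum_{i=1}^d\arctan y_i\ \mu(dy).
\]
The new data satisfy Assumptions \ref{A-reg} and \ref{A-mon}, in the same case as before. An equilibrium $(u,X)$ extends to an equilibrium for the new data by
\[
X^{d+1}_s:=\big(\beta(B^0_s-B^0_{t_0})\big)_1,\qquad u^{d+1}(t,x):=\E_t\int_t^T\phi(\nu_s)ds,
\]
where we take a right continuous version of $u^{d+1}$. By (ii), $u^{d+1}(t_0,\cdot)$ is the same for all equilibria at $(t_0,\mu)$. Applying this to $X$ and $\underline X$, we get
\[
\E\int_{t_0}^T\sum_{i=1}^d\big(\arctan X^i_s-\arctan\underline X^i_s\big)ds=0 .
\]
Since $X\succeq\underline X$ and the paths are continuous, $X=\underline X$ a.s.
\end{proof}

\subsection{Further properties}

\begin{proof}[Proof of Theorem \ref{main} (iv)]
Take $R=C_1$, and let $(\xi,\xi')$ be a $W_q$-optimal coupling of $\mu$ and $\mu'$. Let $(u,X)$ be the equilibrium starting from $\xi$ at time $t_0$. Let $X'$ start from $\xi'$ and have drift $b(X'_s,u(s,X'_s),\nu_s)$, where $\nu$ is still the flow of $X$. Then $|X'_s-X_s|\le C|\xi'-\xi|$, so the flow $\nu'$ of $X'$ satisfies
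\[
\varrho(\nu_s,\nu'_s)\le r:=\rho\big(CW_q(\mu,\mu')\big).
\]
Put $\Delta_s:=\sup_x|u(s,x)-U(s,x,\nu'_s)|$. Apply \eqref{V2} to the population $X'$ and the characteristics $Z^{t,x}$ of $(u,X)$, with $t'=T$ and $\delta=M\Delta+r$. Comparing with \eqref{back} gives $\Delta_t\le Cr+CJ_t(\Delta)$. By \eqref{gron}, $\Delta_{t_0}\le Cr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (v)]
The equilibrium solves \eqref{fbsde}, by \eqref{V2} with $Z=X$ and $\delta=0$. Conversely, let $(X,Y)$ be a solution, and take $R\ge C_1\vee\|Y\|$. Let $\Delta_s$ be the $L^\infty(\mathbb P^1)$ norm of $Y_s-U(s,X_s,\nu_s)$. This process is $\mathbb F^0$-progressively measurable, being the limit of the $L^j(\mathbb P^1)$ norms. Apply \eqref{V2} with $Z=X$, $t'=T$ and $\delta=M\Delta$, and compare with \eqref{fbsde}. This gives
\[
|Y_t-U(t,X_t,\nu_t)|\le CJ_t(\Delta)\quad\text{a.s.}
\]
The right side depends on $\omega^0$ only, so $\Delta_t\le CJ_t(\Delta)$, and $\Delta_t=0$ by \eqref{gron}. Thus $X$ solves \eqref{closed} with $\Psi=U$, and it is the population of the unique equilibrium.
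\end{proof}

We finally recover the value function from $U$, by the usual computation behind Pontryagin's principle.

\begin{prop}\label{prop-grad}
Assume \eqref{ham}, and that $|G(0,\mu)|+|H(0,0,\mu)|\le C(1+\int|y|^2\mu(dy))$. Along the equilibrium at $(t,\mu)$, let $Z=Z^{t,x}$ and $Y_s=U(s,Z_s,\nu_s)$, and define
\[
V(t,x,\mu):=\E\Big[G(Z_T,\nu_T)+\int_t^T\big(H-Y_s\cdot\pa_pH\big)(Z_s,Y_s,\nu_s)ds\Big].
\]
Then $\pa_xV=U$.
\end{prop}

\begin{proof}
Let primes refer to the starting point $x'$. Then $|Z'-Z|+|Y'-Y|\le C|x'-x|$. Since $a,f,g$ are Lipschitz, Taylor's formula gives
\[
V(t,x',\mu)-V(t,x,\mu)=\E\Big[Y_T\cdot(Z'_T-Z_T)+\int_t^T\big(f_s\cdot(Z'_s-Z_s)-Y_s\cdot(a'_s-a_s)\big)ds\Big]+O(|x'-x|^2).
\]
By \eqref{V2}, $Y_s+\int_t^sf_r\,dr$ is a bounded martingale, and $d(Z'_s-Z_s)=(a'_s-a_s)ds$. Integration by parts shows that the expectation equals $U(t,x,\mu)\cdot(x'-x)$.
\end{proof}

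\section{Two examples}\label{sec-ex}

Both examples are standard games with $H=\frac12|p|_2^2$, so that $a=b=p$ and $f=0$. In both, $g$ is bounded, independent of $x$, and an increasing Lipschitz function of $m(\mu)$. Hence Assumption \ref{A-reg} and both cases of Assumption \ref{A-mon} hold.

\begin{proof}[Proof of Theorem \ref{sharp} (i)]
If \eqref{P} fails, Gordan's theorem of the alternative gives $\ell\succeq0$ with $|\ell|_2=1$ and $\beta^\top\ell=0$. Let
\[
G(x,\mu):=(\ell\cdot x)\tanh\big(2\,\ell\cdot m(\mu)/T\big).
\]
For $y\in\R$ take $u\equiv y\ell$ and $X_s=y\ell s+N^0_s$. The common noise does not affect $\ell\cdot m(\nu_T)$, which equals $yT$. So $(u,X)$ is an equilibrium at $(0,\delta_{\{0\}})$ if and only if $y=\tanh2y$. This equation has three roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (ii)]
We use the reduction to the viscous Burgers equation from \cite{DF}, with a potential whose Gibbs measures oscillate at low temperature, in the spirit of \cite{ER}.

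The function $E_0(z)=\frac12z^2-2\log\cosh z$ attains its minimum exactly at $\pm z_*$, where $z_*>1$ solves $z=2\tanh z$. Moreover $c:=\frac12E_0''(z_*)>0$. Let $\chi$ be a smooth cutoff, supported in $(-1,1)$ and equal to $1$ near $0$. Put
\[
E(z):=E_0(z)+\varepsilon\,\chi(z-z_*)(z-z_*)^2\sin\big(\log|z-z_*|\big),\qquad\Gamma(z):=\tfrac12z^2-E(z).
\]
The perturbation has a Lipschitz derivative, with constant $O(\varepsilon)$. So for small $\varepsilon>0$ the function $\Gamma'$ is bounded, Lipschitz and increasing, and
\[
E(z)-E_0(z_*)\ge c'(|z|-z_*)^2\quad\text{for some }c'>0 .
\]
Take $G(x,\mu)=x\,\Gamma'(m(\mu))$ and $T=1$.

By the Cole-Hopf transformation, the function
\[
y(t,m):=\beta^2\pa_m\log\E\exp\big(\Gamma(m+\beta B^0_{1-t})/\beta^2\big)
\]
solves $\pa_ty+y\,\pa_my+\frac12\beta^2\pa_{mm}y=0$ with $y(1,\cdot)=\Gamma'$. It is bounded and Lipschitz in $m$. Let $dm_s=y(s,m_s)ds+\beta dB^0_s$ with $m_{t_0}=m(\mu)$. Then $y(s,m_s)$ is a martingale, so $u(s,x):=y(s,m_s)$ defines an equilibrium with $m(\nu_s)=m_s$. By Theorem \ref{main}, $U(t,x,\mu)=y(t,m(\mu))$.

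Let $\pi_\beta$ be the probability measure with density proportional to $e^{-E/\beta^2}$. Differentiating the Gaussian kernel, we find
\[
y(0,0)=\int z\,\pi_\beta(dz),\qquad\pa_my(0,0)=\beta^{-2}\operatorname{Var}(\pi_\beta)-1 .
\]
Substitute $z=\pm z_*+\beta r$ and use dominated convergence. As $\beta\downarrow0$, the measure $\pi_\beta$ concentrates at $z_*$ and $-z_*$, with weights in the ratio $I(\log\beta)/I_0+o(1)$, where
\[
I_0:=\sqrt{\pi/c},\qquad I(\vartheta):=\int_\R\exp\Big(-r^2\big(c+\varepsilon\sin(\log|r|+\vartheta)\big)\Big)dr .
\]
The function $I$ is continuous, positive and periodic. So $\operatorname{Var}(\pi_\beta)$ is bounded away from $0$, which proves the lower bound on the Lipschitz constant. Also
\[
U(0,x,\delta_{\{0\}})=z_*\,\frac{I(\log\beta)-I_0}{I(\log\beta)+I_0}+o(1).
\]
It remains to check that $I$ is not constant. Uniformly in $\vartheta$,
\[
I(\vartheta)=I_0-\varepsilon\operatorname{Im}\Big(e^{i\vartheta}\int_\R|r|^{2+i}e^{-cr^2}dr\Big)+O(\varepsilon^2).
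\]
The last integral is $c^{-(3+i)/2}$ times the value of Euler's Gamma function at $(3+i)/2$, and so it is not zero. Hence $I$ is not constant when $\varepsilon$ is small.
\end{proof}

In the second example $U(0,x,\delta_{\{0\}})=\E\,m(\nu_1)$, so the equilibria do not converge in law. Vanishing common noise therefore does not select an equilibrium at every initial condition. The failure occurs at a shock of the limiting Burgers equation. We do not know whether, under Assumptions \ref{A-reg} and \ref{A-mon}, $U$ always converges away from a small exceptional set.

\end{document}
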